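\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand\kR{\mathcal{R}}
\newcommand\kT{\mathcal{T}}
\newcommand\kM{\mathcal{M}}
\newcommand\kN{\mathcal{N}}
\newcommand\kK{\mathcal{K}}
\newcommand\kG{\mathcal{G}}
\newcommand\kB{\mathcal{B}}
\newcommand\ka{\mathfrak{a}}
\newcommand\cl{\overline{\mathfrak{a}_+}}
\newcommand\la{\lambda}
\newcommand\pf[1]{\noindent\textbf{Proof of the #1:} }
\newcommand\epf{\hfill$\blacksquare$\par\medskip}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\title{Sharp estimates of the hypergeometric functions of Heckman and Opdam, uniformly in the multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

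\begin{document}
\maketitle

\begin{abstract}
For every root system we give two-sided estimates of the hypergeometric functions $F_\la(x)$ and $G_\la(x)$ which are uniform at once in $x$, in the real spectral parameter $\la$ and in the multiplicity $k$. The constants depend only on the rank and on a positive lower bound for $k$. In particular we obtain sharp dimension-free estimates of the positive spherical functions on the symmetric spaces of noncompact type of a given rank.
\end{abstract}

\noindent{\bf Key Words:} Hypergeometric functions, root systems, large multiplicities, Calogero--Moser system, Harnack principle.

\medskip
\noindent{\bf A.M.S. Classification.} {\it Primary:} 33C67. {\it Secondary:} 34E20, 43A90, 60J60.

\section{Introduction}

The spherical functions of a symmetric space of noncompact type depend on the space only through its roots and their multiplicities. By letting the multiplicity $k$ vary continuously, Heckman and Opdam \cite{HO}, \cite{HS} obtained the hypergeometric functions $F_\la$. These are averages of Opdam's functions $G_\la$ \cite{O}, the eigenfunctions of the Cherednik operators \cite{C}. For real $\la$ both are positive, and one would like to know their size.

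Extending a theorem of Anker \cite{A}, Schapira \cite[Theorems 3.1 and 3.2]{S} proved that for a fixed $k>0$, and $x$ in the positive chamber,
\begin{equation}\label{old}
F_0(x)\asymp_k e^{-(\rho,x)}\prod_{\beta}(1+\beta(x)),\qquad
G_0(w^{-1}x)\asymp_k e^{-(\rho,x)}\prod_{w^{-1}\beta>0}(1+\beta(x)),
\end{equation}
where $\beta$ runs over the positive indivisible roots. The analogue for $F_\la$ with a fixed real $\la$ is stated in \cite{S} and proved by Narayanan, Pasquale and Pusti \cite{NPP}. Graczyk and Sawyer \cite{GS} conjectured an estimate of $F_\la$ which is uniform in $\la$, and proved it in type $A$ and in rank one. Recently McSwiggen and Sahi \cite{MS} showed that $G_\la$ is the Laplace transform of a positive measure.

In all these two-sided estimates the constants depend on $k$, that is, on the dimension in the geometric cases. For large $k$ there are limit theorems for the functions \cite{RKV}, \cite{Sh} and for related diffusions \cite{AV}, \cite{VW}, and uniform expansions in rank one \cite{Du}.

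Here we estimate $F_\la(x)$ and $G_\la(x)$ uniformly in $(k,\la,x)$. We only assume $k\ge k_0>0$. The multiplicities may be arbitrarily large, and of unrelated sizes on different orbits. The answer is expressed through the explicit matrices (\ref{defA}) of the first order system satisfied by $G_\la$. Let $v$ and $\ell$ be their right and left Perron vectors, let $J_\la=\langle\ell,v\rangle^{-1/2}$, and let $\sigma_\la$ be the primitive (\ref{defsigma}) of the Perron eigenvalue. When $\la$ is at a fixed distance from the walls, we prove (Theorem \ref{deep}) that
$$G_\la(w^{-1}x)\asymp e^{\sigma_\la(x)}J_\la(x)\,v_w(x).$$
So the semiclassical approximation is correct up to a bounded factor, on the whole space and without any small parameter. For every dominant $\la$ we prove (Theorem \ref{thF}) that
$$F_\la(x)\asymp e^{\sigma_\la(x)}J_{\la'}(x)\prod_\beta\min\Big(\beta(y),\,1+\frac1{(\la,\beta^\vee)}\Big).$$
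Here $\la'$ is a bounded shift of $\la$, and $y$ is read off from the position at time $1$ of a classical Calogero--Moser trajectory issued from $x$. Theorem \ref{thG} treats $G_\la$ for all real $\la$ and in all chambers. In particular it gives the form of (\ref{old}) which is uniform in $k$. A positive lower bound on $k$ is necessary for these formulas, and we do not treat the degeneration $k\to0$.

There are three steps. In Section \ref{far} we study the system in a chamber translated by about $\log k$. In Section \ref{diff} we show that the diffusion attached to $F_\la$ stays within $O(\sqrt t)$ of the classical trajectory, whatever $k$ is. This determines the ratios $G_\la/F_\la$. In Section \ref{final} an entropy inequality shows that the error of the semiclassical approximation is almost monotone. It is then enough to compute this error at the origin and at infinity.

\section{Preliminaries}

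Let $\ka$ be a Euclidean space of dimension $n$, spanned by a crystallographic root system $\kR$, reduced or not. We scale each irreducible component so that its shortest roots have length $1$. We write $\kR^+$, $\kR_0^+$ and $\Pi$ for the positive, positive indivisible and simple roots, and $\ka_+$ for the positive chamber. The Weyl group $W$ has reflections $r_\alpha$, length function $l$ and longest element $w_0$. Put $\alpha(x)=(\alpha,x)$ and $\la_\alpha=(\la,\alpha^\vee)$, and define $\zeta$ by $\alpha(\zeta)=1$ for $\alpha\in\Pi$. \emph{The index $\beta$ runs over $\kR_0^+$.}

Let $k\ge0$ be a multiplicity function, extended by $0$ outside $\kR$. We fix $k_0>0$ and assume throughout that
$$\kappa_\beta:=k_\beta+2k_{2\beta}\ge k_0\qquad\text{for all }\beta .$$
\emph{Unless otherwise stated, the constants $c,C$ and those implied by $\lesssim$, $\asymp$, $O(\cdot)$ depend only on $n$ and $k_0$.} Vectors and matrices are compared entry by entry.

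Set $\rho=\frac12\sum\kappa_\beta\beta$ and $\delta=\prod_{\alpha\in\kR^+}|2\sinh\frac\alpha2|^{2k_\alpha}$. The function $G_\la$ is the unique analytic solution, with $G_\la(0)=1$, of
\begin{equation}\label{eqG}
\partial_\xi G_\la(x)=\sum_{\alpha\in\kR^+}k_\alpha\alpha(\xi)\frac{G_\la(r_\alpha x)-G_\la(x)}{1-e^{-\alpha(x)}}+(\rho+\la,\xi)G_\la(x),\qquad\xi\in\ka,
\end{equation}
and $F_\la$ is its average over $W$. We use the following functions of $s=\beta(x)>0$:
\begin{gather*}
b_\beta=\frac{k_\beta}{e^s-1}+\frac{2k_{2\beta}}{e^{2s}-1},\qquad
c_\beta=-\frac{|\beta|^2}2b_\beta'=\frac{|\beta|^2}2\Big(\frac{k_\beta}{4\sinh^2\frac s2}+\frac{k_{2\beta}}{\sinh^2s}\Big),\\
V_\beta=|\beta|^2b_\beta(b_\beta+\kappa_\beta)=|\beta|^2\Big(\frac{k_\beta\kappa_\beta}{4\sinh^2\frac s2}+\frac{k_{2\beta}^2}{\sinh^2s}\Big),\qquad d_\beta=\min(s,1).
\end{gather*}
For $f=b_\beta,c_\beta,V_\beta$ one checks directly that
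\begin{equation}\label{elem}
-f'\asymp\frac f{d_\beta},\qquad f''\asymp\frac f{d_\beta^2},\qquad V_\beta\asymp\kappa_\beta c_\beta,\qquad
\frac{\kappa_\beta e^{-2s}}{d_\beta^2}\lesssim c_\beta\lesssim\frac{\kappa_\beta}{d_\beta^2}.
\end{equation}
Let $V=\sum V_\beta$, $P=\nabla\log\delta^{1/2}=\rho+\sum b_\beta\beta$ and $D=\frac12\Delta+(P,\nabla)$. It is classical (\cite{HS}, or the appendix of \cite{S}) that
\begin{equation}\label{conj}
|P|^2=|\rho|^2+V,\qquad \delta^{1/2}(2D+|\rho|^2)\delta^{-1/2}=\Delta-V+2\sum c_\beta .
\end{equation}

\noindent\textit{Known results.} We use (\ref{old}) for $k=1$, and the following facts.
\begin{itemize}
\item[(K1)] For real $\la$, $G_\la>0$ and $|\nabla F_\la|\le(|\rho|+|\la|)F_\la$ \cite{S}.
\item[(K2)] For fixed $k$ and $\la\in\ka_+$, $e^{(\rho-\la,x)}F_\la(x)$ lies between two positive numbers on $\cl$. It tends to $\mathbf c(\la)$ when $x=s\zeta+O(1)$ and $s\to\infty$ \cite{NPP}.
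\item[(K3)] The operator $D$ generates a diffusion on $\cl$, whose kernel with respect to $\delta\,dx$ is continuous and symmetric. For $W$-invariant data in $C_c^\infty(\ka)$ its semigroup gives classical solutions of $\partial_tu=Du$ \cite{S}. The diffusion is a Brownian motion with drift $P$, and $\int_0^t\coth(\beta/2)$, taken along its paths, has finite expectation \cite{S2}.
\end{itemize}

\noindent\textit{The $\mathbf c$-function.} Here $\mathbf c(\la)=\tilde{\mathbf c}(\la)/\tilde{\mathbf c}(\rho)$, where
$$\tilde{\mathbf c}(\la)=\prod_{\alpha\in\kR^+}\frac{\Gamma(\la_\alpha+\frac12k_{\alpha/2})}{\Gamma(\la_\alpha+\frac12k_{\alpha/2}+k_\alpha)}.$$
We have $\Gamma(z)\asymp(z/e)^z\sqrt{1+z}/z$ for $z>0$, and $\rho_\beta\ge\kappa_\beta$. Grouping $\beta$ with $2\beta$, we get
\begin{equation}\label{stirling}
\mathbf c(\la)\asymp e^{s_0(k,\la)}\prod_\beta\frac{\sqrt{(1+\la_\beta)(\kappa_\beta+\la_\beta)}}{\la_\beta},\qquad\la\in\ka_+,
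\end{equation}
where $s_0$ collects the factors $(z/e)^z$. It is homogeneous of degree $1$ in $(k,\la)$.

\medskip
\noindent\textit{The first order system.} Let $(e_w)$ be the canonical basis of $\R^W$ and $\langle\cdot,\cdot\rangle$ its scalar product. We write $(r_\beta f)_w=f_{r_\beta w}$, $(\tau_uf)_w=f_{wu}$ and $\kM=\sum c_\beta(r_\beta-1)$. Put
$$\Phi_w(x)=\Phi^\la_w(x)=G_\la(w^{-1}x),\qquad\phi=\Phi/(|W|F_\la).$$
On $\ka_+$ the equations (\ref{eqG}) read $\partial_\xi(\delta^{1/2}\Phi)=A_\xi\,\delta^{1/2}\Phi$, where $A_\xi=A^\la_\xi(x)$ is given by
\begin{equation}\label{defA}
(A_\xi f)_w=(w\la,\xi)f_w+\sum_\beta\beta(\xi)\,a_\beta^w\,f_{r_\beta w},\qquad a^w_\beta=b_\beta+\kappa_\beta1_{\{w^{-1}\beta>0\}} .
\end{equation}
This is the trigonometric Knizhnik--Zamolodchikov system, which is integrable \cite{C}, \cite{O}. The next lemma is standard.

\begin{lem}\label{alg}
\begin{enumerate}
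\item The $A_\xi(x)$ commute, and $\sum_iA_{\xi_i}^2=|\la|^2+V$ for any orthonormal basis $(\xi_i)$.
\item For $\alpha\in\Pi$ with $\la_\alpha\ge0$, the matrix $I=(\kappa_\alpha+\la_\alpha\tau_{r_\alpha})/(\kappa_\alpha+\la_\alpha)$ satisfies $A_\xi^{r_\alpha\la}I=IA_\xi^\la$ and $\Phi^{r_\alpha\la}=I\Phi^\la$.
\end{enumerate}
\end{lem}
\pf{lemma} The derivative $\partial_\xi A_\eta=\sum\beta(\xi)\beta(\eta)b_\beta'r_\beta$ is symmetric in $\xi,\eta$, so integrability means commutation. By the formula for the Heckman--Opdam Laplacian \cite[(1)]{S}, every local solution $\Phi$ satisfies
\begin{equation}\label{second}
(D+\kM)\Phi=\tfrac12(|\la|^2-|\rho|^2)\Phi .
\end{equation}
By (\ref{conj}), $\Delta$ acts on $\delta^{1/2}\Phi$ as $|\la|^2+V-2\sum c_\beta r_\beta$. By the system it acts as $\sum A_{\xi_i}^2-2\sum c_\beta r_\beta$. This proves the first claim.

Let $\tau=\tau_{r_\alpha}$ and $Z=\mathrm{diag}(w\alpha,\xi)$. From (\ref{defA}), $A^{r_\alpha\la}_\xi=A^\la_\xi-\la_\alpha Z$ and $A_\xi^{r_\alpha\la}\tau=\tau A_\xi^\la+\kappa_\alpha Z$. This gives the intertwining relation, and we conclude by the uniqueness of $G_{r_\alpha\la}$. \epf

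For $\la\in\cl$ and $u\in W$, the product of these matrices along a reduced word of $u$ is a doubly stochastic matrix $I_u$ with $\Phi^{u\la}=I_u\Phi^\la$. \emph{From now on $\la\in\cl$.}

\section{The classical system}

\subsection{Perron vectors}
Let $x\in\ka_+$. The matrix $A_\zeta(x)$ is irreducible, and nonnegative off the diagonal. Let $v(x)$ and $\ell(x)$ be its positive right and left eigenvectors, each of sum $1$. (For the Toda lattice such eigenvectors were used by Rietsch \cite{Ri}.) By commutation there is $p(x)\in\ka$ such that $A_\xi v=(p,\xi)v$ and $A_\xi^T\ell=(p,\xi)\ell$ for all $\xi$. Define
\begin{equation}\label{defsigma}
J_\la(x)=\langle\ell,v\rangle^{-1/2},\qquad\sigma_\la(x)=\int_0^1\sum_wv_w(sx)\,(w(\la-\rho),x)\,ds,
\end{equation}
and $S=\log\delta^{1/2}+\sigma_\la$. When $(k,\la)$ is multiplied by $\theta>0$, the vectors $v$ and $\ell$ are unchanged and $\sigma_\la$ is multiplied by $\theta$.

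\begin{lem}\label{perron}
\begin{enumerate}
\item The function $S$ is concave, $\nabla S=p$ and $|p|^2=|\la|^2+V$.
\item We have $\langle d\ell,v\rangle=\langle\ell,dv\rangle$.
\item If $\la\in\ka_+$ and all $\beta(x)\to\infty$, then $J_\la(x)\to\prod_\beta(1+\kappa_\beta/\la_\beta)^{1/2}$.
\end{enumerate}
\end{lem}
\pf{lemma} The form $\partial_\eta(p,\xi)=J_\la^2\sum\beta(\xi)\beta(\eta)b_\beta'\langle\ell,r_\beta v\rangle$ is symmetric and negative. Summing the entries of $A_\xi v$ gives $p=P+\sum v_w\,w(\la-\rho)$. With Lemma \ref{alg} this proves the first claim.

By (\ref{defA}), $(A_\xi^\la)^T=\tau_{w_0}A_\xi^{w_0\la}\tau_{w_0}$. So the constant doubly stochastic matrix $\Sigma=\tau_{w_0}I_{w_0}$ satisfies $\Sigma A_\xi=A_\xi^T\Sigma$, and so does $\Sigma^T$. Hence $\ell=\Sigma v=\Sigma^Tv$, which gives the second claim.

At infinity $A_\zeta$ becomes triangular, with simple top eigenvalue $(\la,\zeta)$ and eigenvector $e_1$. Thus $\langle\ell,v\rangle\to\Sigma_{11}=\prod\la_\beta/(\la_\beta+\kappa_\beta)$. \epf

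\subsection{Trajectories}
Let $x(t)=x_\la(t)$ be the solution of $\dot x=p(x)$ issued from $x\in\ka_+$. Along it $S$ increases and $|p|$ decreases. As $S=-\infty$ on the walls, it exists for all $t\ge0$. By concavity \emph{the flow does not increase distances}. Moreover $\ddot x=\frac12\nabla V(x)$, which is the hyperbolic Calogero--Moser equation in imaginary time. We define the doubly stochastic matrix
\begin{equation}\label{defU}
U_\la(x)=U(1),\qquad\text{where }\dot U(t)=U(t)\kM(x(t)),\quad U(0)=1.
\end{equation}

\begin{lem}\label{traj} Along any trajectory, and for all $t>0$,
\begin{gather}
V_\beta\lesssim d_\beta^2/t^2,\qquad c_\beta\lesssim1/t,\qquad\beta(x(t))\gtrsim\min(1,\sqrt t),\label{LY}\\
|\dot x-\la|\lesssim1/t,\qquad|\beta(\dot x)|\lesssim\beta(x(t))/t,\qquad\tfrac d{dt}\log c_\beta\le C/t.\label{LY2}
\end{gather}
Moreover $|x_\la(t)-x_{\la'}(t)|\le t|\la-\la'|$ for $\la,\la'\in\cl$.
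\end{lem}
\pf{lemma} Put $H_\beta=V_\beta/d_\beta^2$ and $H=\max H_\beta$. A root $\gamma$ contributes $O(H_\gamma d_\gamma)$ to $(\beta,\nabla V)$. If $d_\gamma\ge12d_\beta$, then $r_\beta\gamma$ is positive and its value differs from that of $\gamma$ by at most $3d_\beta$. So the contributions of $\gamma$ and $r_\beta\gamma$ add up to $O(H_\gamma d_\beta)$. Therefore
\begin{equation}\label{force}
|\beta(\ddot x)|\lesssim Hd_\beta .
\end{equation}
We also use that a positive function with $|\ddot f|\lesssim f$ on $[-1,1]$ satisfies $|\dot f(0)|\lesssim f(0)$. Indeed $\dot f/f$ would otherwise blow up.

\textit{Step 1: $t^2H$ is bounded.} Suppose not, so that $t_0^2H(t_0)\to\infty$ along a sequence of data. Let $t_1$ maximize $\min(t,2t_0-t)^2H(t)$ on $[0,2t_0]$. Take $t_1$ as origin of time and $H(t_1)^{-1/2}$ as unit, which divides $V$ by $H(t_1)$. We obtain trajectories on $[-L,L]$, with $L\to\infty$, such that $H(0)=1$ and $H\le4$. The first two relations of (\ref{elem}) still hold for $V_\beta$. By (\ref{force}), $d_\beta(t)\asymp_Td_\beta(0)$ on each interval $[-T,T]$.

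After extraction, $\sup_{[-T,T]}H_\beta$ converges for every $\beta$ and every integer $T$. Call $\beta$ active if one of these limits is positive. Active roots exist. Let $d$ be the largest $d_\beta(0)$ among them, and assume that all the ratios $d_\gamma(0)/d$ converge in $[0,\infty]$. Let $\kB\ne\emptyset$ be the set of active roots for which this limit is positive. Put $V_\kB=\sum_{\beta\in\kB}V_\beta$ and $f(t)=d^{-2}V_\kB(x(t))$. According as $\beta(x(t))$ is larger or smaller than $\beta(x(0))$, we have $V_\beta(t)\le V_\beta(0)$ or $d_\beta(t)\le d_\beta(0)$. Hence $0\le f\le4|\kB|$ on $[-L,L]$.

For $\beta\in\kB$ we claim that $(\beta,\nabla(V-V_\kB))=o(d)$ on $[-T,T]$. The roots with $d_\gamma/d\to\infty$ are inactive and are permuted by $r_\beta$, so we pair them as above. Any other $\gamma\notin\kB$ has $H_\gamma d_\gamma=o(d)$. This proves the claim. Next $V_\beta'=O_T(d)$ for $\beta\in\kB$, and pairing with $\zeta$ shows that $|\nabla V_\kB|\ge c_T\,d\,f$. As $V_\kB$ is convex,
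$$\ddot f\ge\frac{(\nabla V_\kB,\nabla V)}{2d^2}\ge c_Tf^2-o(1)\qquad\text{on }[-T,T].$$
A subsequence of the functions $f$ therefore converges locally uniformly to a bounded convex function on $\R$. The limit is constant, and it vanishes by the same inequality. This contradicts the activity of the roots of $\kB$.

\textit{Step 2: consequences.} By (\ref{elem}) we have $c_\beta^2\lesssim H_\beta$, and (\ref{LY}) follows. Then (\ref{force}) gives $|\beta(\dot x)|\lesssim\beta(x(t))/t$ and $|\ddot x|\lesssim t^{-2}$. As $t\to\infty$ all the $b_\beta$ tend to $0$, so $A_\xi$ becomes triangular and $p\to\la$. Hence $|\dot x-\la|\lesssim1/t$. These bounds give $\beta(\dot x)\ge-Cd_\beta/t$, which completes (\ref{LY2}). Finally $|x_\la(t)-x_{\la'}(t)|$ is convex in $t$, because $V$ is convex. It vanishes at $0$ and has asymptotic slope $|\la-\la'|$. \epf

\section{Estimates far from the walls}\label{far}

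For $R\ge1$ let
$$\Omega_R=\{z\in\ka_+\mid\kappa_\alpha b_\alpha\le R\text{ for all }\alpha\in\Pi\}=o_R+\cl,\qquad o=o_1.$$
For reduced systems $\alpha(o)=\log(1+k_\alpha^2)$. By (\ref{LY}) there is a constant $R_0$ such that \emph{every trajectory lies in $\Omega_{R_0}$ for $t\ge1$}.

In this section the constants may also depend on $R$. By (\ref{elem}) we have $\alpha(o_R)\gtrsim1$, $|o_R-o|\lesssim1$ and $\alpha(o_R-o_{2R})\asymp1$ for $\alpha\in\Pi$. Also the functions $\log b_\beta$ have bounded gradient on $\Omega_R$.

The vector $\psi(z)=\delta^{1/2}(z)e^{-(\la,z)}\Phi(z)$ solves $\partial_\xi\psi=(A_\xi-(\la,\xi))\psi$. In particular $\psi_1$ increases in the directions of $\cl$. Let $\kT(z',z)$ be the propagator of this system from $z$ to $z'$. For $y\in\cl$ put $\Lambda_w(y)=(\la-w\la,y)\ge0$, and put $\Lambda_w=\Lambda_w(\zeta)$. These numbers increase with $w$ in the Bruhat order.

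\subsection{Truncation of the propagator}
Let $\kappa^w=\prod_{w^{-1}\beta<0}\kappa_\beta$, which is the product of the $\kappa_\alpha$ along any reduced word of $w$. A tilde denotes the change of basis $\tilde f_w=\kappa^wf_w$, so that $\tilde a_\beta^w=a_\beta^w\kappa^w/\kappa^{r_\beta w}$. The edge $(w,r_\beta w)$ is \emph{ascending} if $w^{-1}\beta>0$, and \emph{descending} otherwise. Note that $\tilde a^w_\beta\ge1$ if $l(r_\beta w)=l(w)+1$, and that $\tilde a^w_\alpha=\kappa_\alpha b_\alpha$ on a descending edge with $\alpha\in\Pi$.

\begin{lem}\label{gauge}
On $\Omega_R$ we have $\tilde a^w_\beta\lesssim1$, $0\le(p-\la,\zeta)\lesssim1$ and $S(z)=(\la,z)+s_\infty+O(1)$. Here $s_\infty(k,\la)$ is the limit of $S(z)-(\la,z)$ when all $\beta(z)\to\infty$.
\end{lem}
\pf{lemma} Every word contains a reduced subword with the same product, so $\kappa^{uw}\lesssim\kappa^u\kappa^w$. Likewise the strong exchange property gives $\kappa_\beta\kappa^w\lesssim\kappa^{r_\beta w}$ on ascending edges. It remains to see that $\kappa^{r_\beta}b_\beta\lesssim1$, which is true for simple roots. Otherwise $\beta=r_\alpha\gamma=\gamma+j\alpha$ with $\alpha\in\Pi$, $\gamma\in\kR_0^+$ and $j\ge1$. Then
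$$\kappa^{r_\beta}b_\beta\lesssim\kappa_\alpha^2e^{-j\alpha(z)}\,\kappa^{r_\gamma}b_\gamma .$$
Since $j$ is even when $2\alpha\in\kR$, we have $\kappa_\alpha^2e^{-j\alpha(z)}\le\kappa_\alpha b_\alpha\le R$. We conclude by induction on the height.

The row $w=1$ of $A_\xi v=(p,\xi)v$ shows that $p-\la$ is a positive combination of positive roots. Put $m=(p-\la,\zeta)$. For each $w$ there is $\beta$ with $m\tilde v_w\lesssim\tilde a^w_\beta\tilde v_{r_\beta w}$. Following these edges we find a cycle, and it contains a descending edge. At $z+s\zeta$ the coefficient of this edge is $O(e^{-s})$. So $|p-\la|\lesssim m\lesssim e^{-s/|W|}$ at that point, and we integrate. \epf

For $z\in\Omega_R$ and $y\in\cl$, let $\Lambda=\mathrm{diag}(\Lambda_w(y))$ and let $B(s)$ be the off-diagonal part of $A_y(z+sy)$. Then
$$\kT(z+y,z)=\sum_{m\ge0}\int_{1>s_1>\dots>s_m>0}e^{-(1-s_1)\Lambda}B(s_1)e^{-(s_1-s_2)\Lambda}\cdots B(s_m)e^{-s_m\Lambda}\,ds .$$
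Let $\kT^\flat$ be the sum of the terms with $m\le|W|^3$, and define
\begin{equation}\label{defQ}
Q_\la(y)=\kT^\flat(o+y,o)\,e_1 .
\end{equation}

\begin{lem}\label{trunc}
We have $\kT(z+y,z)\asymp\kT^\flat(z+y,z)$. Hence $\kT(z+y,z)\asymp\kT(z'+y,z')$ if $z,z'\in\Omega_R$ and $|z-z'|\le1$.
\end{lem}
\pf{lemma} Expand $\tilde a^w_\beta(z+sy)$ in powers $e^{-js\beta(y)}$, $j\ge0$. The coefficients are nonnegative with bounded sum, and $j\ge1$ on descending edges. An entry of $\tilde\kT$ becomes a sum over paths $w^0,\dots,w^m$, where the step $w^i=r_{\beta_i}w^{i-1}$ carries a label $j_i$. The weight of a path is the product of its coefficients, of $\prod\beta_i(y)$, and of
$$\int_{t_i\ge0,\ t_0+\dots+t_m=1}e^{-\sum t_iE_i}\,dt,\qquad E_i=\Lambda_{w^i}(y)+\sum_{h\le i}j_h\beta_h(y).$$
Along an edge, $w\zeta$ changes by a multiple of $\beta$ of size $\asymp1$, which is negative exactly when the edge ascends. So in a closed loop the sums of $\beta(y)$ over the ascending and over the descending edges are comparable. Suppose that the edge of step $i$ has been used $\nu\ge1$ times before, first at step $i'$. It follows that $E_i-E_{i'}\gtrsim\nu\beta_i(y)$. Integrating with $t_i+t_{i'}$ fixed, we may remove the variable $t_i$ and the factor $\beta_i(y)$ at the cost of a factor $C/\nu$.

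Now keep the first use of each edge, and erase the loops in the stretches of path which remain. This leaves a path of length at most $|W|^3$, whose exponents $E_i$ have not increased. Consider all the paths which reduce to a given one by erasing $L$ steps. Some edge is erased at least $L/|W|^2$ times, with distinct values of $\nu$. So their total weight is at most $C^{L+1}/\lceil L/|W|^2\rceil!$ times that of the reduced path. We sum over $L$. \epf

\subsection{Local Harnack principle and product formulas}

\begin{lem}[Local Harnack principle]\label{harnack}
\begin{enumerate}
\item For $z,z'\in\Omega_R$, $\psi(z')\lesssim e^{C|z-z'|}\psi(z)$. The same holds for $\phi$.
\item For $y\in\zeta+\cl$, $\psi(o+y)\asymp\psi_1(o)Q_\la(y)$.
\item On $\Omega_R$, $\tilde\psi_w\lesssim\psi_1$. Moreover $\tilde\psi_w(o)\gtrsim(1+\Lambda_w)^{-C}\psi_1(o)$.
\item There is a constant $N\ge1$ such that $\phi\asymp v$ on $\Omega_R$ if $\la_\alpha\ge N$ for all $\alpha\in\Pi$.
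\end{enumerate}
\end{lem}
\pf{lemma} Weight a path by the product of the $\tilde a(o)$ over its edges and of the $(1+\Lambda_w)^{-1}$ over its vertices. Let $M_{uw}$ be the largest weight of a self-avoiding path from $u$ to $w$. All the factors are bounded, so $M_{uw'}M_{w'w}\lesssim M_{uw}$. A reduced word gives $M_{1w},M_{w1}\gtrsim(1+\Lambda_w)^{-C}$.

Let $z\in\Omega_{2R}$ be at bounded distance from $o$, and let all $\beta(y)\asymp1$, so that $\Lambda_w(y)\asymp\Lambda_w$. We claim that
\begin{equation}\label{rankone}
\tilde\kT(z+y,z)_{uw}\asymp M_{u1}M_{1w}.
\end{equation}
A path through $1$ gives the lower bound, since $\Lambda_1=0$. Conversely take a path of bounded length, and let $w'$ be its vertex with the smallest $\Lambda_{w'}$. Its contribution is at most
$$C(1+\Lambda_{w'})^2e^{-c\Lambda_{w'}}M_{uw'}M_{w'w}\lesssim M_{uw'}M_{w'1}M_{1w'}M_{w'w}\lesssim M_{u1}M_{1w}.$$
By Lemma \ref{trunc} this proves (\ref{rankone}).

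Propagating from $o_{2R}$, we deduce that $\tilde\psi_u(z)\asymp M_{u1}\psi_1(o)$ for $z\in\Omega_R$ at bounded distance from $o$. This gives the lower bound in 3. With (\ref{rankone}) it gives $\psi(o+\zeta)\asymp\psi_1(o)\kT(o+\zeta,o)e_1$, hence 2. For $z\in\Omega_R$ and $\eta\in\cl$ with $|\eta|\le1$, we get
$$\psi(z+\eta)=\kT(z+\eta,o_R+\eta)\psi(o_R+\eta)\asymp\kT(z,o_R)\psi(o_R)=\psi(z),$$
and 1 follows by iteration.

Now integrate the system from $z$ to $z+\zeta$ and use 1. We find $\sum_\beta\tilde a^w_\beta\tilde\psi_{r_\beta w}\lesssim(1+\Lambda_w)\tilde\psi_w$ for all $w$. When $\Lambda_w\ge C$ we find that $f=\tilde\psi$ satisfies
\begin{equation}\label{balance}
\sum_\beta\tilde a^w_\beta f_{r_\beta w}\asymp\Lambda_wf_w .
\end{equation}
So the largest entry of $\tilde\psi$ has $\Lambda_w\lesssim1$. The first inequality, used along a reduced word, bounds this entry by $C\psi_1$. This proves 3.

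In the situation of 4 we have $\Lambda_w\ge N$ for $w\ne1$. Then both $\tilde\psi$ and $\tilde v$ satisfy (\ref{balance}) for $w\ne1$, by Lemma \ref{gauge}. If $N$ is large, the largest term in (\ref{balance}) has $f_{r_\beta w}>f_w$, so following the largest terms leads to $1$ without loops. Thus for both vectors $f_w/f_1\asymp M_{w1}$, the coefficients being now taken at $z$. \epf

\begin{prop}\label{product}
Let $y\in\zeta+\cl$ and $\Xi_\la(y)=\prod_\beta\min(\beta(y),1+1/\la_\beta)$. Then
\begin{equation}\label{Q0}
\sum_wQ_\la(y)_w\asymp\Xi_\la(y),\qquad Q_0(y)_w\asymp\prod_{w^{-1}\beta>0}\beta(y)\prod_{w^{-1}\beta<0}\kappa_\beta^{-1}.
\end{equation}
If $\la\in\ka_+$, then $\psi_1(o+y)\asymp\mathbf c(\la)\,\Xi_\la(y)\prod_\beta\la_\beta/(1+\la_\beta)$.
\end{prop}
\pf{proposition} Along the segment $[o,o+y]$ the coefficients $\tilde a$ are $O(1)$ on ascending edges and $O(e^{-s\beta(y)})$ on descending ones. They have exactly this size for the system of indivisible roots with $k=1$. So $\tilde Q_\la(y)$ is bounded by a multiple of the corresponding vector for $k=1$, which is comparable to $\psi(y)/\psi_1(\zeta)$ by Lemma \ref{harnack}. For $k=1$ and regular $\la$, $\delta^{1/2}F_\la$ is a multiple of $\sum\det(w)e^{w\la}$. The upper bounds thus follow from Lemma \ref{alt} in the appendix, by continuity in $\la$, and from (\ref{old}).

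For the lower bounds keep only the edges with $l(r_\beta u)=l(u)+1$, and replace their coefficients by $1$. Right multiplication by simple reflections gives such a path from $w$ to $w_0$, which uses once each $\beta$ with $w^{-1}\beta>0$. For $\la=0$ we have $\tilde\psi_{w_0}(o)\gtrsim\psi_1(o)$, and this proves the estimate of $Q_0$.

Let now $\la\in\ka_+$. Let $W'$ be generated by the simple reflections with $\la_\alpha\le1$, and let $w'$ be its longest element. Restricted to $W'$, and without the factor $e^{-(\la,y)}$, our system is
$$\partial_\xi f_u=(u\la,\xi)f_u+\sum_{r_\beta\in W',\ l(r_\beta u)=l(u)+1}\beta(\xi)f_{r_\beta u}.$$
Let $\mathsf D_w$ be the divided differences built from $\mathsf D_\alpha g(\la)=(g(\la)-g(r_\alpha\la))/\la_\alpha$. Viewing $\xi$ as a linear function of $\la$, they satisfy \cite{BGG}
$$\mathsf D_w\,\xi=(w\xi)\mathsf D_w+\sum_{l(wr_\beta)=l(w)-1}\beta(\xi)\mathsf D_{wr_\beta}.$$
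So the solution with $f(0)=e_{w'}$ is $f_u(y)=(\mathsf D_{w'u^{-1}}e^{(\cdot,y)})(w'\la)$, and
$$f_1(y)=\sum_{w\in W'}\det(w)e^{(w\la,y)}\Big/\prod_{r_\beta\in W'}\la_\beta .$$
Hence $\psi_1(o+y)\ge e^{-(\la,y)}f_1(y)\tilde\psi_{w'}(o)\gtrsim\Xi_\la(y)\psi_1(o)$. Here we used Lemma \ref{alt} for $W'$, the bound $\Lambda_{w'}\lesssim1$, and the fact that the other factors of $\Xi_\la$ lie in $[1,2]$. Singular $\la$ follow by continuity. For the last claim let $y=s\zeta$, $s\to\infty$. By (K2), $\mathbf c(\la)\asymp\psi_1(o)\prod(1+1/\la_\beta)$. \epf

\section{The diffusion and the classical trajectory}\label{diff}

In this section $\la\in\ka_+$ and $x\in\ka_+$. Let $X$ be the Doob transform by $F_\la$ of the diffusion (K3), started at $x$. Its drift is $P+\nabla\log F_\la$, and for real $\mu$
\begin{equation}\label{mart}
\E\,\frac{F_\mu}{F_\la}(X_t)=e^{t(|\mu|^2-|\la|^2)/2}\,\frac{F_\mu}{F_\la}(x).
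\end{equation}

\subsection{A random walk on the Weyl group}
For a continuous path $\gamma$ in $\cl$, define $U_\gamma(t)$ by the equation in (\ref{defU}), with $\gamma(t)$ in place of $x(t)$. It is the transition matrix of a walk on $W$ with the jump rates $c_\beta$ of the Heckman--Opdam process \cite{S2}. Since $X$ may hit the walls, along $X$ we replace $c_\beta$ by $\min(c_\beta,L)$, where $L$ exceeds all the $c_\beta(x(t))$, $t\le2$. No estimate will depend on $L$. We have
\begin{equation}\label{rep}
\phi(x)=\lim_{L\to\infty}\E[U_X(T)\phi(X_T)].
\end{equation}
Indeed $\phi$ is smooth and bounded, and by (\ref{second}) the generator of $X$ maps it to $-\kM\phi$. Apply It\^o's formula up to the exit time of a large ball. There $(r_\beta-1)\phi(z)=\phi(r_\beta z)-\phi(z)$ is at most a multiple of $\beta(z)$. So the error due to $L$ tends to $0$ by (K3) and dominated convergence.

The walk can be realized with Poisson clocks of intensities $2c_\beta$: when the clock $\beta$ rings, we apply $r_\beta$ with probability $\frac12$. Given the clocks, the transition matrix is a product of averages $\frac12(1+r_\beta)$. An average lowers the least positive entry of a vector only when it enlarges the support, and then at most by half. So the nonzero entries of the product are at least $2^{-|W|}$. Therefore
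\begin{equation}\label{words}
U_\gamma(T)_{wu}\asymp\sum\pp(\beta_1,\dots,\beta_m\text{ ring in this order during }[0,T]),
\end{equation}
where we sum over the words with $m<|W|$ and $r_{\beta_m}\cdots r_{\beta_1}w=u$, and other rings are allowed in between. In particular $U_\gamma(T)_{ww}\gtrsim1$. By thinning, multiplying the intensities by bounded factors changes these probabilities by bounded factors.

\begin{lem}\label{phi1} On all of $\ka_+$ we have $\phi_1\gtrsim1$, that is, $\delta^{1/2}e^{-\la}F_\la\asymp\psi_1$.
\end{lem}
\pf{lemma} Take $\mu=\la-\epsilon\alpha$ in (\ref{mart}), with $\alpha\in\Pi$ and $\epsilon$ small. By (K2), $\E e^{-\epsilon\alpha(X_T)}\to0$, so $\pp(X_T\in\Omega_1)\to1$. We conclude by (\ref{rep}) and Lemma \ref{harnack}.3. \epf

\subsection{Concentration}

\begin{prop}\label{conc}
For $0<t\le1$, $\E\exp(|X_t-x(t)|^2/4t)\lesssim1$. Moreover the density of $X_1$ is bounded in $L^2(dz)$.
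\end{prop}
\pf{proposition} We combine a weighted $L^2$ estimate in the manner of Davies \cite{Da} with the Harnack inequality. Fix a small $t_0>0$. Let $u_+\ge0$ solve $\partial_tu_+=Du_+$ for $t\ge t_0$, with initial data chosen below. Let $u_-=e^{-t(|\la|^2-|\rho|^2)/2}F_\la$. If the Doob process has law proportional to $u_+u_-\delta\,dz$ at time $t_0$, the same holds at later times.

\textit{Step 1: self-similar variables.} Write $z=x(t)+Y$, $Y=\sqrt t\,\xi$ and $s=\log t\le0$. The function
$$\Theta(t,z)=(\dot x(t),Y)+\frac{|Y|^2}{4t}+\frac12\int_0^t\big(|\dot x|^2+V(x(\cdot))\big)$$
satisfies $2\partial_t\Theta+|\nabla\Theta|^2=V^{\rm lin}-|\xi|^2/4t$, where $V^{\rm lin}=V(x(t))+(\nabla V(x(t)),Y)$. Put $g_\pm(s,\xi)=t^{n/4}\delta^{1/2}u_\pm e^{\pm(\Theta+t|\rho|^2/2)}$. Then $g_+g_-\,d\xi=u_+u_-\delta\,dz$, and by (\ref{conj})
$$\pm\partial_sg_\pm=\tfrac12\Delta g_\pm-\mathcal Wg_\pm,\qquad\mathcal W=\frac{|\xi|^2}8+\frac t2\Big(V(z)-V^{\rm lin}-2\sum c_\beta(z)\Big).$$
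By (\ref{LY}) there is a fixed ball $B_0$ centered at $0$ such that $\beta(z)\ge\frac12\beta(x(t))$ for $\xi\in2B_0$. We take for $g_+(\log t_0,\cdot)$ a fixed smooth bump, equal to $1$ on $B_0$ and supported in $2B_0$. For large $K$ consider the convex set
$$\kK_s=\{\xi\mid|\xi|^2\le8K\text{ and }\alpha(z)\ge\sqrt t/K\text{ for }\alpha\in\Pi\}\supset B_0 .$$
By (\ref{elem}) and (\ref{LY}), $|\mathcal W|\le C$ on $B_0$. By (\ref{LY2}), $\log(\alpha(x(t))/\sqrt t)$ is Lipschitz in $s$. Hence, for some $\epsilon=\epsilon(K)<1$, we also have $|\mathcal W|\le C(K)$ on the $\epsilon$-neighborhood of $\kK_s$ during $[s-\epsilon,s+\epsilon]$.

\textit{Step 2: a Hardy inequality.} Call $\beta$ large if $k_\beta+k_{2\beta}\ge2$, and small otherwise. Put $\hat V=\sum_{\rm large}(V_\beta-2c_\beta)$. This function is convex, because for large $\beta$ the series
$$V_\beta-2c_\beta=|\beta|^2\sum_{j\ge1}je^{-j\beta}\big(k_\beta(\kappa_\beta-1)+2k_{2\beta}(k_{2\beta}-1)1_{\{j\text{ even}\}}\big)$$
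has nonnegative coefficients. At $x(t)$, the difference $V-\hat V$ is $O(1/t)$ and its gradient is $O(t^{-3/2})$. Hence $\hat V\ge V^{\rm lin}-C(1+|\xi|)/t$ everywhere. Let
$$P_0=\sum_{\rm small}b_\beta\beta,\qquad Z_0=\frac Kt\,\zeta\sum_{\alpha\in\Pi}\min\Big(\alpha(z),\frac{\sqrt t}K\Big),\qquad Z=P-P_0+Z_0 .$$
Applied to the small multiplicities alone, (\ref{conj}) gives $|P_0|^2\le\sum_{\rm small}V_\beta$. Also $(P_0,Z_0)\ge0$, and $|Z_0|^2\le C/t$ with $C$ independent of $K$. The field $\delta Z$ vanishes on the walls. Expanding $\int|\nabla f+fZ|^2\delta\ge0$, we get for smooth $f$ of bounded support
\begin{align*}
\int_{\ka_+}|\nabla f|^2\delta&\ge\int_{\ka_+}\big(\mathrm{div}Z+|P|^2-|P-Z|^2\big)f^2\delta\\
&\ge\int_{\ka_+}\Big(|\rho|^2+\hat V-\frac Ct+\frac Kt1_{\{\min_\Pi\alpha(z)<\sqrt t/K\}}\Big)f^2\delta .
\end{align*}

\textit{Step 3: energy inequality.} Let $\kN_\pm^2=\int g_\pm^2e^{|\xi|^2/4}d\xi$. It equals $\int f^2\delta\,dz$, where $f=u_\pm e^\chi$ and $\chi=\pm(\Theta+t|\rho|^2/2)+|\xi|^2/8$. Integrating by parts,
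$$\pm\frac d{dt}\kN_\pm^2=-\int|\nabla f|^2\delta+\int(|\nabla\chi|^2\pm2\partial_t\chi)f^2\delta,$$
and $|\nabla\chi|^2\pm2\partial_t\chi=|\rho|^2+V^{\rm lin}-3|\xi|^2/16t$. By Step 2, with $C_1$ independent of $K$,
\begin{equation}\label{energy}
\pm\frac d{ds}\kN_\pm^2\le C_1\kN_\pm^2-K\int_{\xi\notin\kK_s}g_\pm^2e^{|\xi|^2/4}d\xi .
\end{equation}
A cutoff at infinity justifies this in integrated form, as $f$ has Gaussian decay. For $u_-$ this follows from (K1). For $u_+$, the drift $P$ has a positive scalar product with every vector of $\ka_+$. So $u_+(t,z)$ is at most a multiple of $e^{-(|z|-r)_+^2/2t}$, if the initial data vanish for $|z|>r$.

\textit{Step 4: the norm is controlled at the center.} Let $\varphi$ be the first Dirichlet eigenfunction of $B_0$, and $m_\pm=\inf_{B_0}g_\pm/\varphi$. We claim that $\kN_\pm\lesssim m_\pm$ at all times.

This holds for $g_+$ at its initial time $t_0$. The initial time of $g_-$ is $t=1$. There, by Lemma \ref{phi1}, $g_-$ is comparable to a multiple of
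$$\psi_1(x(1)+\xi)\,e^{(\la-\dot x(1),\xi)-|\xi|^2/4}.$$
By monotonicity and Lemma \ref{harnack}, $\psi_1(x(1)+\xi)\le\psi_1(x(1)+C|\xi|\zeta)\lesssim e^{C|\xi|}\psi_1(x(1))$, and $\psi_1(x(1)+\xi)\gtrsim\psi_1(x(1))$ on $B_0$. As $|\la-\dot x(1)|\lesssim1$, we get $g_-\lesssim m_-e^{C|\xi|-|\xi|^2/4}$ at $t=1$. This gives the claim at that time.

Follow now either function in its direction of evolution. By the maximum principle on $B_0$, $\log m$ decreases at a rate at most $C_2$, independent of $K$. Fix $K\ge2C_1+4C_2$. Call $s$ good if $\kK_s$ carries at least half of $\kN^2$. By (\ref{energy}), $\log(\kN/m)$ increases at a bounded rate, and does not increase on an interval without good times. Let $s$ be a good time at distance at least $1$ from the ends of the time interval. Then $\sup_{\kK_s}g\gtrsim\kN(s)$. The parabolic Harnack inequality for bounded potentials \cite{AS} applies in the cylinder of Step 1, and gives $m\gtrsim\kN(s)$ a time $\epsilon/2$ later. The claim at any time follows by going back to the last such good time at distance at least $1$, or to the initial time if there is none.

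\textit{Step 5: conclusion.} The density of $\xi$ is $g_+g_-/\int g_+g_-$, and
$$\int g_+g_-e^{|\xi|^2/4}\le\kN_+\kN_-\lesssim m_+m_-\lesssim\int g_+g_- .$$
At $t=1$ the density is $\lesssim g_+/m_+$, which is bounded in $L^2$. As $t_0\to0$ the initial law concentrates at $x$. We conclude by the continuity of the kernel and Fatou's lemma. \epf

For a path $\gamma$ put $\eta_t=t^{-1/2}\sup_{r\le t}|\gamma(r)-x(r)|$.

\begin{cor}\label{sup}
For $\gamma=X$, $t\le1$ and all $q$, $\E e^{q\eta_t}\le C(q)$. The probability of $\kG_R=\{X_1\in\Omega_R,\ |X_1-x(1)|\le R\}$ tends to $1$ as $R\to\infty$, uniformly in $k,\la,x$.
\end{cor}
\pf{corollary} For a dyadic subinterval $I=[r,r']$ of $[0,t]$, let $\Delta_I$ be the distance from $X_{r'}$ to the image of $X_r$ by the flow at time $|I|$. By the Markov property $\E\exp(\Delta_I^2/4|I|)\lesssim1$. Since the flow does not increase distances, $\sqrt t\,\eta_t\le\sum_j\max_{|I|=2^{-j}t}\Delta_I$. The $j$-th term has sub-Gaussian norm $O(\sqrt{(j+1)2^{-j}t})$, which proves the first claim. By the $L^2$ bound, with high probability $X_1$ is neither far from $x(1)\in\Omega_{R_0}$ nor close to a wall. With (\ref{elem}) this proves the second. \epf

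\subsection{The ratios $G_\la/F_\la$}

\begin{lem}\label{compare}
Let $\gamma$ be a random path with $\E e^{q\eta_t}\le C(q)$ for all $q$ and all $t\le2$. Then $\|U_\gamma(T)\|_{L^2}\lesssim U_\la(x)$ for $T\le2$. Moreover $\E[U_\gamma(1);\kG]\gtrsim U_\la(x)$ for any event with $\pp(\kG)\ge\frac12$.
\end{lem}
\pf{lemma} By (\ref{words}) we may treat one word at a time. By (\ref{elem}) and (\ref{LY}), $c_\beta(\gamma(t))\ge e^{-C\eta_t}c_\beta(x(t))$. Take the clocks of the classical trajectory, independent of $\gamma$, and keep a ring at time $t$ with probability $e^{-C\eta_t}$. For any times $t_1,\dots,t_m$ we have $\E[\prod e^{-C\eta_{t_i}};\kG]\gtrsim1$. This gives the lower bound.

For the upper bound, observe first that, given $\gamma$,
\begin{equation}\label{ring}
\pp(\beta\text{ rings during }[r,2r])\lesssim e^{C\eta_{2r}}\,r\,c_\beta(x(r)),\qquad r\le1.
\end{equation}
If $\beta(\gamma)\ge\frac12\beta(x(\cdot))$ on $[r,2r]$, this follows from (\ref{elem}) and (\ref{LY2}). Otherwise $\beta(x(r'))\lesssim\eta_{2r}\sqrt r$ for some $r'\in[r,2r]$, and the same relations show that the right side is $\gtrsim1$.

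Let $\mathsf P^\gamma_{\mathbf m}(t)$ be the probability, given $\gamma$, that a word $\mathbf m$ of length $m$ rings during $[t,2]$. Let $\mathsf P_{\mathbf m}(t)$ be the same for the classical trajectory. We show by induction on $m$ that
$$\|\mathsf P^\gamma_{\mathbf m}(t)\|_{L^q}\le C(q)\,\mathsf P_{\mathbf m}(4^{-m}t)\qquad\text{for all $q$ and all }t=2^{-j}\le1 .$$
Write $\mathbf m=\beta\mathbf m'$, $\bar c(r)=2c_\beta(x(r))$ and $f(r)=\mathsf P_{\mathbf m'}(4^{1-m}r)$. The function $f$ is nonincreasing. Let $t^*$ be the least power of $2$ in $[t,1]$ with $\int_{t/2}^{t^*}\bar c\ge1$, or $t^*=2$ if there is none. By (\ref{LY}), $\int_{t/2}^{t^*}\bar c\lesssim1$. Conditioning on the first ring of $\beta$, and summing over powers of $2$,
$$\mathsf P^\gamma_{\mathbf m}(t)\le\sum_{t\le r<t^*}\pp(\beta\text{ rings during }[r,2r])\,\mathsf P^\gamma_{\mathbf m'}(r)+1_{\{t^*<2\}}\mathsf P^\gamma_{\mathbf m'}(t^*).$$
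By (\ref{ring}), H\"older's inequality and (\ref{LY2}), the $L^q$ norm of this sum is at most a multiple of
$$\sum_{t\le r<t^*}r\bar c(r)f(r)+1_{\{t^*<2\}}f(t^*)\lesssim\int_{t/2}^{t^*}\bar cf\lesssim\E[f(\tau);\tau\le2],$$
where $\tau$ is the first classical ring of $\beta$ after $t/2$. Now $4^{1-m}\tau$ is the first ring after $4^{1-m}t/2$ of a clock of intensity $4^{m-1}\bar c(4^{m-1}r)\lesssim\bar c(r)$. So the last expectation is $\lesssim\mathsf P_{\mathbf m}(4^{-m}t)$, which ends the induction. Let $t\to0$. The same change of time allows us to replace $[0,2]$ by $[0,1]$ for the classical clocks. \epf

\begin{prop}\label{ratio}
We have $\phi(x)\asymp U_\la(x)\,\phi(x(1))$.
\end{prop}
\pf{proposition} Add $\epsilon>0$ to all the entries of $\phi$. The resulting function $f$ still satisfies (\ref{rep}) and Lemma \ref{harnack}.1. Put $\hat f(x)=U_\la(x)f(x(1))$. Restricting (\ref{rep}) to an event $\kG_R$ of probability at least $\frac12$, we get $f\gtrsim\hat f$ from Lemma \ref{compare}. In particular $f(x(2))\lesssim\hat f(x(1))\lesssim f(x(1))$.

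The number $\mu=\sup_{x,w}f_w/\hat f_w$ is finite, thanks to $\epsilon$. Let $\gamma$ follow $X$ on $[0,1]$ and then the classical flow on $[1,2]$. It satisfies the hypothesis of Lemma \ref{compare}. On $\kG_R$ we have $f(X_1)\le C(R)f(x(1))$. In any case $\gamma(2)$ and $x(2)$ lie in $\Omega_{R_0}$, so
$$U_X(1)f(X_1)\le\mu\,U_\gamma(2)f(\gamma(2))\lesssim\mu\,e^{C\eta_1}U_\gamma(2)f(x(1)).$$
By (\ref{rep}) and H\"older's inequality, $\mu\le C(R)+C\mu\,(1-\pp(\kG_R))^{1/4}$, with $C$ independent of $R$. For $R$ large this gives $\mu\lesssim1$. Let $\epsilon\to0$. \epf

\section{Sharp global estimates}\label{final}

Let $N=N(n,k_0)$ be given by Lemma \ref{harnack}.4 for $R=R_0$. Recall that $\sigma_\la$ and $J_\la$ are defined in (\ref{defsigma}), and that \emph{all constants depend only on the rank $n$ and on $k_0$}.

\begin{theo}\label{deep}
If $\la_\alpha\ge N$ for all $\alpha\in\Pi$, then for all $x\in\ka_+$ and $w\in W$,
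$$F_\la(x)\asymp e^{\sigma_\la(x)}J_\la(x),\qquad G_\la(w^{-1}x)\asymp e^{\sigma_\la(x)}J_\la(x)\,v_w(x).$$
\end{theo}
\pf{theorem} \textit{Step 1: $\phi\asymp v$ on $\ka_+$.} We first prove the Lax equation $\partial_pv=-\kM v$ (compare \cite{Mo}). Use orthonormal coordinates. Differentiating $(A_i-p_i)v=0$ gives $(A_j-p_j)\partial_iv=(A_i-p_i)\partial_jv$. Apply $A_i+p_i$ and sum over $i$. As $\sum A_i^2=|p|^2$, the vector $\sum(A_i+p_i)\partial_iv$ is killed by every $A_j-p_j$, so it lies in $\R v$. On the other hand $\sum(A_i-p_i)\partial_iv\in2\sum c_\beta r_\beta v+\R v$. Subtracting, $\partial_pv+\kM v\in\R v$. Its entries have sum $0$, so it vanishes.

Thus $v(x)=U_\la(x)v(x(1))$. Proposition \ref{ratio} and Lemma \ref{harnack}.4 now give $\phi\asymp v$. It remains to bound $\mathcal E=\log F_\la-\sigma_\la-\log J_\la$.

\textit{Step 2: $\mathcal E$ is almost increasing.} Define $z(s)$, $s>0$, by $e^{\alpha(z(s))}-1=s(e^{\alpha(x)}-1)$ for $\alpha\in\Pi$. This path goes from $0$ through $x$ to infinity, and $\dot z\in\ka_+$. Along it put $A=A_{\dot z}$, $\hat v=J_\la v$, $\hat\ell=J_\la\ell$, and
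$$\pi_w=\hat\ell_w\hat v_w,\qquad f_w=e^{-\sigma_\la}\Phi_w/\hat v_w .$$
Then $\sum\pi_w=1$, and $\log f_w=\mathcal E+O(1)$ by Step 1. By Lemma \ref{perron}.2, $\langle\hat\ell,d\hat v\rangle=\frac12d\langle\hat\ell,\hat v\rangle=0$. Hence
$$\sum_w\pi_w\frac{\dot f_w}{f_w}=\sum_{w\ne u}\hat\ell_wA_{wu}\hat v_u\Big(\frac{f_u}{f_w}-1\Big)\ge\sum_{w\ne u}\hat\ell_wA_{wu}\hat v_u\log\frac{f_u}{f_w}=0,$$
because each row of $(\hat\ell_wA_{wu}\hat v_u)$ has the same sum as the corresponding column. (This is the inequality behind the variational formula of \cite{DV}.) Consequently
$$\frac d{ds}\sum_w\pi_w\log f_w\ge\sum_w\dot\pi_w\log f_w\ge-C\sum_w|\dot\pi_w|.$$
The entries of $A_\zeta(z(s))$ are rational functions of $s$, $k$, $\la$ and the $e^{\alpha(x)}$. So $\pi_w$ is a semialgebraic function of these variables, and the number of its intervals of monotonicity in $s$ is bounded in terms of $n$ \cite{BCR}. As $0\le\pi_w\le1$, its total variation is bounded. Therefore $\mathcal E(z(s'))\ge\mathcal E(z(s))-C$ for $s'\ge s$.

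\textit{Step 3: the two ends.} As $s\to0$, $sA_\zeta$ tends to a positive combination of the $r_\beta$. So $v$ and $\ell$ become uniform, and $\mathcal E\to-\frac12\log|W|$. As $s\to\infty$, (K2), (\ref{stirling}) and Lemma \ref{perron}.3 give $\lim\mathcal E=s_0-s_\infty+O(1)$. It is thus enough to prove that
\begin{equation}\label{action}
s_\infty(k,\la)=s_0(k,\la).
\end{equation}
The function $\log\sum\pi_wf_w=\log\langle\hat\ell,\Phi\rangle-\sigma_\la$ equals $\mathcal E+O(1)$. Its differential is $\langle d\hat\ell,\Phi\rangle/\langle\hat\ell,\Phi\rangle=O(\sum\hat v_w|d\hat\ell_w|)$. So
$$|s_0-s_\infty|\lesssim1+\int_0^\infty\sum_w\hat v_w|d\hat\ell_w| .$$
The integral is finite, since $\hat v$ and $\hat\ell$ are bounded and semialgebraic. Now multiply $(k,\la)$ by $\theta\to\infty$. The left side is multiplied by $\theta$, while the right side and the implied constant do not change. This proves (\ref{action}). \epf

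By homogeneity, (\ref{action}) holds for all $\la\in\ka_+$. For $\la\in\cl$ and $x\in\ka_+$ define $\la'$ and $y$ by
$$\la'_\alpha=\la_\alpha+N,\qquad\alpha(y)=1+\max\big(0,\alpha(x_\la(1)-o)\big),\qquad\alpha\in\Pi .$$
Since $x_\la(1)\in\Omega_{R_0}$, we have $o+y=x_\la(1)+O(1)$.

\begin{theo}\label{thF}
For all $\la\in\cl$ and $x\in\ka_+$,
$$F_\la(x)\asymp e^{\sigma_\la(x)}J_{\la'}(x)\prod_{\beta\in\kR_0^+}\min\Big(\beta(y),\,1+\frac1{\la_\beta}\Big).$$
\end{theo}
\pf{theorem} By continuity we may assume $\la\in\ka_+$. Put $z=x_\la(1)$ and $z'=x_{\la'}(1)$, so that $|z-z'|\lesssim1$ by Lemma \ref{traj}. Put also
$$h=\log(F_{\la'}/F_\la),\qquad h_0=\sigma_{\la'}-\sigma_\la,\qquad E=\tfrac12(|\la'|^2-|\la|^2).$$
By Lemmas \ref{gauge} and \ref{harnack}, $h$ and $h_0$ vary by a bounded amount between points of $\Omega_R$ at bounded distance. Restricting (\ref{mart}) to $\kG_R$ gives $h(x)+E\ge h(z)-C$. Exchanging $\la$ and $\la'$ gives $h(x)+E\le h(z')+C$. Let $p'$ be the vector $p$ for $\la'$. Along $x_\la(t)$ the derivative of $h_0$ is $(p'-p,p)\le\frac12(|p'|^2-|p|^2)=E$, and along $x_{\la'}(t)$ it is at least $E$. So $h_0(z)\le h_0(x)+E\le h_0(z')$. Altogether
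$$(h-h_0)(x)=(h-h_0)(z)+O(1).$$
At $z$, Lemma \ref{gauge}, Proposition \ref{product}, (\ref{stirling}) and (\ref{action}) give
$$e^{-\sigma_\la(z)}F_\la(z)\asymp e^{-s_\infty}\psi_1(o+y)\asymp\Xi_\la(y)\prod_\beta\Big(\frac{\kappa_\beta+\la_\beta}{1+\la_\beta}\Big)^{1/2}.$$
The same holds for $\la'$ at the same point, with a comparable last product and $\Xi_{\la'}\asymp1$. Hence $e^{-\sigma_\la}F_\la\asymp\Xi_\la(y)\,e^{-\sigma_{\la'}}F_{\la'}$ at $x$, and we apply Theorem \ref{deep} to $\la'$. \epf

We finally turn to $G_\la$. The matrices $I_u$ were defined after Lemma \ref{alg}, and $U_\la$ and $Q_\la$ in (\ref{defU}) and (\ref{defQ}).

\begin{theo}\label{thG}
For all $\la\in\cl$, $x\in\ka_+$ and $u,w\in W$,
$$G_{u\la}(w^{-1}x)\asymp e^{\sigma_\la(x)}J_{\la'}(x)\,\big(I_u\,U_\la(x)\,Q_\la(y)\big)_w .$$
In particular, for $\la=0$,
$$G_0(w^{-1}x)\asymp e^{\sigma_0(x)}J_{\la'}(x)\sum_{u\in W}U_0(x)_{wu}\prod_{u^{-1}\beta>0}\beta(y)\prod_{u^{-1}\beta<0}\frac1{\kappa_\beta}.$$
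\end{theo}
\pf{theorem} Lemma \ref{harnack} and Proposition \ref{product} give $\phi(x(1))\asymp Q_\la(y)/\Xi_\la(y)$. Insert this in Proposition \ref{ratio}, multiply by the estimate of Theorem \ref{thF}, and apply the nonnegative matrix $I_u$. For $\la=0$ use (\ref{Q0}). \epf

The constants do not depend on $x$, so these estimates also determine the size of $F_\la$ and $G_\la$ on the walls, by continuity. For a symmetric space with restricted root multiplicities $m_\alpha$ one has $k_{2\alpha}=m_\alpha/2\ge\frac12$. This gives the following result.

\begin{cor}
Theorem \ref{thF} holds for the spherical functions of all symmetric spaces of noncompact type, with constants depending only on the rank.
\end{cor}

\begin{rem}\emph{In type $A_1$, with $s=\alpha(x)$, one finds
$$J_\la^2=1+\frac{k\cosh\frac s2}{\sqrt{k^2+\la_\alpha^2\sinh^2\frac s2}},\qquad e^{\sigma_0}=\Big(\cosh\frac s4\Big)^{-2k},$$
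and $\cosh\frac{s(t)}2=\cosh\frac s2+\frac{kt}4$ for $\la=0$. So the ground spherical function of the real hyperbolic space of dimension $d\ge2$ satisfies, with absolute constants,
$$\varphi_0(r)\asymp\Big(\cosh\frac r2\Big)^{1-d}\min\big(e^{r/2},\sqrt d\,\big)\,\big(1+(r-\log d)_+\big).$$
The polynomial factor of (\ref{old}) thus appears only beyond the distance $\log d$.}
\end{rem}

\begin{rem}\emph{When $k$ and $\la$ are fixed, $\sigma_\la=\la-\rho+O(1)$, $J_{\la'}\asymp1$ and $y=x+O(1)$. Theorem \ref{thF} then reduces to the estimates of \cite{S} and \cite{NPP}. The dependence on $k_0$ cannot be removed from it. Indeed, as $k\to0$ we have $F_0\to1$, $\sigma_0\to0$ and $y\to x+\zeta$, while $J_{\la'}\ge1$.}
\end{rem}

\section{Appendix: the Weyl alternant}

In type $A$ the following estimate is contained in \cite{GS}, and upper bounds for all types are in \cite{LZ}. Our proof uses the idea of essential monomials, due to Vinberg and developed in \cite{FFL}.

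\begin{lem}\label{alt}
Let $\kR$ be reduced, $\la\in\ka_+$ and $\mathrm{Alt}(y)=\sum_w\det(w)e^{(w\la-\la,y)}$. Then $\mathrm{Alt}(\zeta)=\prod_\beta(1-e^{-\la_\beta})$, and $\mathrm{Alt}(y)/\mathrm{Alt}(\zeta)\asymp\Xi_\la(y)$ for $y\in\zeta+\cl$.
\end{lem}
\pf{lemma} The first identity is Weyl's denominator formula. By Lemma \ref{harnack}.1 for $k=1$, we may assume that the $\alpha(y)$ are integers. Then $\mu=y-\zeta$ is a dominant weight of the complex semisimple Lie algebra with roots $\pm\beta^\vee$. Let $f_\beta$ be its negative root vectors, and $L(\mu)$ the simple module with highest vector $v_\mu$. By the character formula,
$$\mathrm{Alt}(y)/\mathrm{Alt}(\zeta)=\sum_\nu\dim L(\mu)_{\mu-\nu}\,e^{-(\la,\nu)}.$$
We have $f_\beta^{\beta(\mu)+1}v_\mu=0$. By the Poincar\'e--Birkhoff--Witt theorem and induction on the degree, the ordered monomials $\prod f_\beta^{n_\beta}v_\mu$ with $n_\beta\le\beta(\mu)$ span $L(\mu)$. This gives the upper bound.

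Consider the space $\mathcal P(\mu)$ of the polynomials $t\mapsto\theta(\exp(\sum t_\beta f_\beta)v_\mu)$, with $\theta\in L(\mu)^*$. When $t_\beta$ has weight $\beta^\vee$, its part of weight $\nu$ has dimension at most $\dim L(\mu)_{\mu-\nu}$. It contains $1$, and $\mathcal P(\mu)\mathcal P(\mu')\subset\mathcal P(\mu+\mu')$. For each $\beta$ choose a simple root $\alpha$ in its support with $\alpha(\mu)$ maximal, and let $\omega$ be the corresponding fundamental weight. As $f_\beta v_\omega\ne0$, the space $\mathcal P(\omega)$ contains an element $g_\beta$ of weight $\beta^\vee$ whose term of lowest degree is $t_\beta$. The products $\prod g_\beta^{n_\beta}$ with $n_\beta\le c\,\beta(\mu)$ lie in $\mathcal P(\mu)$ if $c$ is small. Their lowest terms are distinct, so they are linearly independent. This gives the lower bound. \epf

\end{document}
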